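\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Optimal loss scaling of discrete-phase-randomized mode-pairing quantum key distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mode-pairing quantum key distribution (MP-QKD) has a key rate proportional to the single-arm transmittance $\eta$ when the phases of its pulses are continuously randomized. With $D$ discrete phases, the existing asymptotic analysis certifies a rate of order at most $\eta^{1+4/D}$. In this work, we give a closed-form finite-key security proof for the discrete protocol that holds against coherent attacks and covers adaptive pairing. For every even $D\ge4$, it yields an asymptotic rate of order $\eta^{1+1/D}$ in the absence of dark counts. We then construct an attack that reproduces all observed statistics and shows that this rate is optimal for the vacuum and weak-decoy protocol, up to a factor independent of $D$ and $\eta$. At 400 km, with dark counts neglected, our formula guarantees $80\%$ of the continuous-phase rate with 8 phases (three random bits) and $97\%$ with 10. The earlier formulas certify less than $55\%$ with 14.
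\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution (QKD) allows two users to share a key whose secrecy follows from quantum theory \cite{bb84}. Its use over long fibers is restricted by imperfect devices and by loss. Measurement-device-independent QKD removes the need to trust the detectors \cite{mdi}. Twin-field QKD \cite{tf} also exceeds the repeaterless (PLOB) bound \cite{plob}, at the price of a common phase reference. Mode-pairing QKD (MP-QKD) \cite{zeng,xie} avoids this price by choosing which two pulses form a qubit after the detections are announced. Its finite-key security has been studied for continuously randomized phases \cite{wangfinite}.

A modulator driven by random bits produces only a finite number $D$ of phases. Cao \emph{et al.} treated such sources by replacing Fock states with pseudo photon number states \cite{cao15}. Later work covered measurement-device-independent and twin-field protocols \cite{cao20,curras,jiang} and developed numerical and analytical estimates \cite{sixto,liu}.

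The closest work to ours is that of Xu, Lu, Li, Long and Cao \cite{xu}. They formulated discrete-phase-randomized MP-QKD (DPR-MP-QKD) and concluded from asymptotic simulations that about 14 phases approach the continuous case. Their analysis weighs the source flaw against the yield of a fixed pair of rounds. This yield is of order $\eta^2$, where $\eta$ is the transmittance of one arm, including detector efficiency. As we show below, the resulting rate is $O(\eta^{1+4/D})$. They leave the finite-key problem open.

In this work, we use the fact that the leading flaw belongs to a single pulse, and that a pulse enters at most one pair. The flaw can therefore be weighed against the rate at which pairs are actually formed, which is of order $\eta$. For signal intensity $\mu$, the relevant parameter is
\begin{equation}
\Lambda=\frac{\mu^D}{(D+1)!\,\eta}.
\label{Lambda}
\end{equation}
We prove a finite-key bound whose asymptotic rate approaches the continuous one when $\Lambda\ll1$. We also prove that no key can be distilled from the signal pairs when $\Lambda\ge28$ and the decoy intensity is at most $\mu/2$. Together, these results fix the optimal rate at order $\eta\min\{1,D\eta^{1/D}\}$.

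The proof builds on the quantum coin \cite{gllp,lp} and on operator inequalities that involve the known reduced state of the source \cite{zhou,navarrete}. The additional ingredient is a concentration bound that holds when Eve chooses the pairing. The attack is related to unambiguous state discrimination \cite{dusek,tang}. Fractional loss exponents were found earlier for polarization protocols with discrete symmetry \cite{koashi}.

Section~\ref{sec2} describes the source, the concentration bound, the key length and the protocol. Section~\ref{sec3} gives the decoy state estimates. Section~\ref{sec4} presents the achievable rate and the matching upper bound, and Sec.~\ref{sec5} concludes. The proofs are in the appendices.

\section{Discrete-phase-randomized mode-pairing quantum key distribution}
\label{sec2}

Throughout, $D\ge4$ is even and $0<\nu<\mu\le1$. In each of $N$ rounds, each user independently picks an intensity $\gamma\in\{0,\nu,\mu\}$ with probability $s_\gamma>0$ and a uniformly random phase from $\{2\pi n/D\}_{n=0}^{D-1}$. We write $t_\gamma=s_\gamma e^{-\gamma}$.

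\subsection{Single-optical-mode case}

We use the pseudo $k$-photon states of Ref.~\cite{cao15} without normalizing them,
\begin{equation}
\ket{\lambda_k^\gamma}=\sum_{n\equiv k\ (\mathrm{mod}\ D)}\frac{\gamma^{n/2}}{\sqrt{n!}}\ket n,\qquad k=0,\dots,D-1.
\end{equation}
Preparing one pulse is equivalent to preparing
\begin{equation}
\ket\psi=\sqrt{s_0}\ket{\mathrm{vac}}\ket0+\sum_{\gamma=\nu,\mu}\sqrt{t_\gamma}\sum_{k=0}^{D-1}\ket{\gamma,k}\ket{\lambda_k^\gamma}
\end{equation}
and keeping the first system as an ancilla. The phase factor $e^{i\phi}$ is read by measuring the cyclic shift $U\ket{\gamma,k}=\ket{\gamma,k+1}$. If the phase is never used, $k$ may be measured instead. The probability that a signal pulse holds more than $D$ photons is
\begin{equation}
\tau=e^{-\mu}\sum_{n>D}\frac{\mu^n}{n!}\le\frac{e^{-\mu}}{1-\mu/(D+2)}\,\frac{\mu^{D+1}}{(D+1)!}\le\frac{\mu^{D+1}}{(D+1)!}.
\label{tau}
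\end{equation}

\subsection{Dual-optical-mode case}

A pair of rounds $i<j$ contains four pulses, which we order as $(a,i),(a,j),(b,i),(b,j)$. Here $a$ stands for Alice and $b$ for Bob. The source state is $\ket\Psi=\ket\psi^{\otimes4}$. A user labels the pair $0$, $\nu$, $\mu$ or $X$ when his or her two intensities are, in either order, $(0,0)$, $(0,\nu)$, $(0,\mu)$ or $(\nu,\nu)$. These labels have weights
\begin{equation}
w_0=s_0^2,\qquad w_\nu=2s_0t_\nu,\qquad w_\mu=2s_0t_\mu,\qquad w_X=t_\nu^2.
\end{equation}
We set $\sigma=+1$ if the same detector is announced in both rounds, and $\sigma=-1$ otherwise.

For labels $(\gamma,\gamma)$ with $\gamma=\nu,\mu$, the ancillas have the basis $\ket{x,y;k,k'}$. The indices $x,y\in\{i,j\}$ locate the nonvacuum settings of Alice and Bob, and $k,k'$ are their pseudo photon numbers. The phase error operator is
\begin{equation}
E_\gamma=\ket{\chi_\sigma}\bra{\chi_\sigma}+\frac12\sum_{x=i,j}\ket{x,x;1,1}\bra{x,x;1,1},\qquad
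\ket{\chi_\sigma}=\frac{\ket{i,j;1,1}-\sigma\ket{j,i;1,1}}{\sqrt2}.
\end{equation}
The $(\mu,\mu)$ pairs are the \emph{key pairs}. Let $n_1$ be the number of key pairs with $k=k'=1$, and let $n_e$ be the sum of the outcomes of $E_\mu$ over all key pairs.

\subsection{Basis-dependence analysis}

Eve may measure all optical modes jointly. Her announcements select disjoint pairs $(i,j)$ with $0<j-i\le l$, where $l$ is the maximal pairing interval. Suppose that the ancillas of each pair are then measured in an orthonormal basis that may depend on $\sigma$. A \emph{score} $\Pi$ is an operator that is diagonal in this basis and has eigenvalues in $\{0,\frac12,1\}$. Its count $M(\Pi)$ is the sum of its outcomes over all pairs. Let $\rho$ be the reduced state of the two ancillas of one round.

\begin{lemma}\label{lem}
Let $\Pi,\Pi'$ be scores and let $a,b,\xi>0$. Let $G\ge0$ act on the ancillas of one round and $G'\ge0$ on those of a pair, both independent of $\sigma$. Suppose that, for both values of $\sigma$ and all vectors $v$,
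\begin{equation}
a\|\Pi^{1/2}v\|\le b\|\Pi'^{1/2}v\|+\|(G_i+G_j)^{1/2}v\|+\|G'^{1/2}v\|.
\label{hyp}
\end{equation}
Put $g=\mathrm{tr}(\rho G)$ and $g'=\mathrm{tr}(\rho^{\otimes2}G')$. Then, for every attack,
\begin{equation}
a\sqrt{M(\Pi)}\le b\sqrt{M(\Pi')}+\sqrt{Ng}+\sqrt{Nlg'}+\sqrt{(a^2+b^2)\xi},
\label{conc}
\end{equation}
except with probability at most $(N+1)e^{-\xi}$.
\end{lemma}

The proof is in Appendix~\ref{appA}. A flaw involving two rounds is multiplied by $l$, but a flaw involving one round is not. We will put the first-order difference between signal and decoy pulses into $G$.

\subsection{Key rate}

Let $H$ be the binary entropy on $[0,\frac12]$, extended by $H=1$ above $\frac12$. Define $\Phi(n,m)=n[1-H(m/n)]$ and $\Phi(0,m)=0$. The final key length is
\begin{equation}
n_{\rm key}=\max\Big\{0,\Big\lfloor\Phi(n_1^L,n_e^U)-\lambda_{\rm EC}-\log_2\frac2{\varepsilon_c}-2\log_2\frac1\varepsilon\Big\rfloor\Big\}.
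\label{key}
\end{equation}
Here $\varepsilon,\varepsilon_c\in(0,1)$ are security parameters, and $n_1^L,n_e^U$ are given in Sec.~\ref{sec3}. The syndrome length $\lambda_{\rm EC}$ is a prescribed function of the public data.

\subsection{DPR-MP-QKD protocol}

We consider the three-intensity protocol of Ref.~\cite{xu} and use only part of its test data.

\paragraph{State preparation and measurement.}
The users send their pulses to the untrusted node Charlie. For each round he reports a click in detector $L$ alone, a click in detector $R$ alone, or a failure.

\paragraph{Mode pairing.}
Successive unpaired clicks are joined if they are at most $l$ rounds apart. The security proof allows any other rule that forms disjoint pairs within this interval from Charlie's reports.

\paragraph{Basis sifting and key mapping.}
The users announce their labels and discard a pair if either has none. Let $M_{AB}$ be the number of pairs with labels $(A,B)$. In a key pair, Alice's bit is 0 if $x=j$ and Bob's bit is 0 if $y=i$. The phases of key pairs are not disclosed.

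\paragraph{Parameter estimation.}
The users disclose the relative phases of the $(X,X)$ pairs. They count the number $T$ of errors, that is, of such pairs with
$\exp[i(\phi_i^a-\phi_j^a-\phi_i^b+\phi_j^b)]=-\sigma$.

\paragraph{Key distillation.}
Alice sends the syndrome and a two-universal verification hash of $\lceil\log_2(1/\varepsilon_c)\rceil$ bits. If verification succeeds, both users apply a two-universal hash with output length $n_{\rm key}$.

\section{Decoy State Estimation}
\label{sec3}

Define the normalized counts
\begin{equation}
m_{AB}=\frac{M_{AB}}{Nw_Aw_B},\qquad m_T=\frac{DT}{Nw_X^2}.
\end{equation}
Put $\xi=\ln[10(N+1)/\varepsilon^2]$ and $\zeta^2=2e^{4\nu}(2\nu)^D/D!$. We need two deviations,
\begin{align}
\delta&=\zeta\sqrt{2l}+\frac{\sqrt{2D\xi/N}}{\min\{s_0,t_\nu\}^2},\\
\Gamma_N&=2\sqrt{s_\mu\tau}+2s_0s_\mu\tau\sqrt l+\sqrt{\Big(1+\frac{t_\mu^2\mu^3}{t_\nu^2\nu^3}\Big)\frac\xi N}.
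\end{align}
The first applies to comparisons among decoy and vacuum pairs. The second applies to comparisons between decoy pairs and key pairs. We interpret the square root of a negative number as zero, and write
$[m]_\pm=(\max\{0,\sqrt m\pm\delta\})^2$.

With $\kappa=w_\mu^2\mu^2/\nu^2$, we subtract the vacuum contributions as in the usual three-intensity method \cite{wang13}:
\begin{align}
Y&=\kappa\big(m_{\nu\nu}-[m_{0\nu}]_+-[m_{\nu0}]_++[m_{00}]_-\big)-\frac\nu\mu\Big(\sqrt{M_{\mu\mu}/N}+\Gamma_N\Big)^2,\label{Y}\\
Y_e&=\frac\kappa8\Big[m_T-[m_{0X}]_--[m_{X0}]_-+[m_{00}]_+\Big]_+.\label{Ye}
\end{align}
The estimates that enter Eq.~(\ref{key}) are
\begin{equation}
n_1^L=N\big(\max\{0,\sqrt Y-\Gamma_N\}\big)^2,\qquad n_e^U=N\big(\sqrt{Y_e}+\Gamma_N\big)^2.
\label{est}
\end{equation}

\begin{theorem}\label{thm1}
For every coherent attack, $n_1\ge n_1^L$ and $n_e\le n_e^U$ except with probability at most $\varepsilon^2$. The protocol with key length (\ref{key}) is $\varepsilon_c$-correct and $3\varepsilon$-secret.
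\end{theorem}

The proof is in Appendix~\ref{appB}.

\section{Performance result}
\label{sec4}

We now evaluate the key per round on an honest memoryless channel. We first let $N\to\infty$, and then let $\nu,s_\nu\to0$ and $s_0,s_\mu\to\frac12$. The continuous-phase rate has the form \cite{zeng}
\begin{equation}
q[1-H(e_{1,1})]-fr_pr_sH(E^Z).
\label{cont}
\end{equation}
Here $r_p$ is the number of pairs per round, $r_s$ is the fraction of key pairs, $E^Z$ is their bit error rate, and $f$ is the error-correction inefficiency. The quantity $q$ is the number of single-photon key pairs per round, and $e_{1,1}$ is their phase error rate. Equation~(\ref{qdef}) defines both explicitly.

\begin{theorem}\label{thm2}
Suppose that $D\ge6$, or that $D=4$ and there are no dark counts. Let $q>0$ and
\begin{equation}
\Delta=\frac{\sqrt{2\tau}+\tau\sqrt l/2}{\sqrt q}<1.
\label{Delta}
\end{equation}
Then the protocol achieves the asymptotic rate
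\begin{equation}
R\ge q(1-\Delta)^2\left\{1-H\left[\left(\frac{\sqrt{e_{1,1}}+\Delta}{1-\Delta}\right)^2\right]\right\}-fr_pr_sH(E^Z).
\label{rate}
\end{equation}
\end{theorem}

In the \emph{standard channel}, each arm has transmittance $\eta\in(0,1)$. Charlie uses a lossless passive interferometer, possibly misaligned, and threshold detectors. Without dark counts, $E^Z=0$ and $e_{1,1}$ equals the misalignment error $e_d$, which is independent of $\eta$ and $\mu$. In that case
\begin{equation}
q\ge\frac{\eta\mu e^{-2\mu}}8\,\frac{1-e^{-l\eta\mu}}{2-e^{-l\eta\mu}}.
\label{qlow}
\end{equation}
For $l=\lceil3/(\eta\mu)\rceil$ and $\Lambda\le1$, this gives
\begin{equation}
q\ge\eta\mu e^{-2\mu}/17,\qquad \Delta\le28\sqrt\Lambda.
\label{simple}
\end{equation}
Theorem~\ref{thm2} and these bounds are derived in Appendix~\ref{appC}. They show that the cost of discrete phases vanishes with $\Lambda$. The next result, proved in Appendix~\ref{appD}, shows that no security proof can tolerate a large $\Lambda$.

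\begin{theorem}\label{thm3}
Consider the standard channel, with or without dark counts. Suppose that the key is distilled from the raw bits of the key pairs by arbitrary public discussion. The settings of any other rounds may be disclosed and tested. Put $d=D$ if $\nu\le\mu/2$, and $d=D+1$ otherwise. Then every secure asymptotic rate satisfies $R\le2\eta\mu$, and $R=0$ whenever
\begin{equation}
\mu^d\ge17(d+4)\,d!\,\eta.
\label{attack}
\end{equation}
In particular, $R=0$ if $\nu\le\mu/2$ and $\Lambda\ge28$.
\end{theorem}

\begin{corollary}\label{cor}
Consider the standard channel without dark counts and with $e_d<\frac12$. Let $R_D$ be the supremum of the secure rates of the protocols in Theorem~\ref{thm3}, over $\mu\le1$, $\nu\le\mu/2$, $l$ and the probabilities $s_\gamma$. There is a constant $c_0>0$, depending only on $e_d$, such that
\begin{equation}
c_0\le\frac{R_D}{\eta\min\{1,[(D+1)!\,\eta]^{1/D}\}}\le5
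\end{equation}
for all even $D\ge4$ and all $\eta\in(0,1)$.
\end{corollary}

To prove the lower bound, fix $\Lambda_0\in(0,28^{-2})$ so small that $\Delta=28\sqrt{\Lambda_0}$ keeps the argument of $H$ in Eq.~(\ref{rate}) below $\frac12$. Take $\mu=\min\{1,[\Lambda_0(D+1)!\,\eta]^{1/D}\}$, and use Eq.~(\ref{simple}) with $\Lambda_0^{1/D}\ge\Lambda_0^{1/4}$. For the upper bound, a positive rate requires $\Lambda<28$. The claim then follows from $R\le2\eta\mu$ and $2\cdot28^{1/4}<5$.

Since $D/e\le[(D+1)!]^{1/D}\le D$, the optimal rate has order $\eta\min\{1,D\eta^{1/D}\}$. Four phases already give $\eta^{5/4}$, whereas the PLOB bound has order $\eta^2$.

We compare this with the formulas in Appendix~C of Ref.~\cite{xu}. Without dark counts, they allow both the yield $\eta^2/2$ and the error yield to shift by $\epsilon$, where
\begin{equation}
\frac{\epsilon^2}{1-\epsilon^2}=\sum_{m\ge1}\frac{(2\mu)^{mD}}{(mD+1)!}.
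\end{equation}
The resulting error bound reaches $\frac12$ if $\epsilon\ge\eta^2/6$. A positive rate therefore requires
\begin{equation}
\mu<\mu_{\max}=\tfrac12\big[(D+1)!\,\eta^4/35\big]^{1/D},
\label{old}
\end{equation}
and the rate is $O(\eta\mu_{\max})=O(\eta^{1+4/D})$. Thus $D$ phases in our analysis attain an exponent for which those formulas need at least $4D$. One factor of two comes from comparing square roots of counts, as the quantum coin permits. The other comes from the separate treatment of one-round flaws in Lemma~\ref{lem}.

Table~\ref{tab} gives an example at a total distance of 400 km. We use the fiber loss (0.2 dB/km), detector efficiency (0.2), misalignment ($e_d=0.04$) and pairing interval ($l=10^6$) of Ref.~\cite{xu}, so that $\eta=2\times10^{-5}$. Dark counts are set to zero in both analyses. The reference is
\begin{equation}
R_\infty=\frac{\eta[1-H(e_d)]}{32e}\approx1.742\times10^{-7},
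\end{equation}
which the optimized continuous-phase rate (\ref{cont}) exceeds by at most a factor $e^{2\eta}$. All entries are substitutions into closed formulas, and no simulation is involved.

\begin{table}[h]
\caption{\label{tab}Asymptotic bounds at 400 km. Columns 3--6 follow from Eqs.~(\ref{qlow}), (\ref{tau}), (\ref{Delta}) and (\ref{rate}) at the listed $\mu$. The last column is the continuous-phase fraction $2e\mu e^{-2\mu}$ at the cap (\ref{old}), rounded up. It bounds what the formulas of Ref.~\cite{xu} certify.}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
&\multicolumn{5}{c}{This work}&\multicolumn{2}{c}{Ref.~\cite{xu}}\\
$D$&$\mu$&$q\ge$&$\tau\le$&$\Delta\le$&$R/R_\infty\ge$&$\mu_{\max}<$&$R/R_\infty<$\\
\colrule
6&0.14&$1.281\times10^{-7}$&$1.851\times10^{-10}$&0.0541&0.41&0.00085&0.005\\
8&0.30&$2.055\times10^{-7}$&$4.15\times10^{-11}$&0.0202&0.80&0.0072&0.04\\
10&0.45&$2.286\times10^{-7}$&$2.55\times10^{-12}$&0.0048&0.97&0.027&0.14\\
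14&0.50&$2.299\times10^{-7}$&$1.5\times10^{-17}$&$1.2\times10^{-5}$&0.999&0.13&0.55
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusion}
\label{sec5}

We have proved finite-key security of DPR-MP-QKD against coherent attacks and lowered its loss exponent from $1+4/D$ to $1+1/D$. An explicit attack shows that this exponent is optimal when the decoy intensity is at most half the signal intensity. The improvement requires no change to the optical setup.

Several questions remain. We have not optimized the finite-size terms, and Table~\ref{tab} refers to the limit of long blocks and weak decoys. For $\nu>\mu/2$, Theorem~\ref{thm3} gives only $R=O(\eta^{1+1/(D+1)})$. It also does not cover additional intensities or keys encoded in the phase. Finally, Lemma~\ref{lem} makes no use of the form of the source states, so it may help to treat modulation errors and side channels in MP-QKD.

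\appendix

\section{Basis Dependence under Adaptive Pairing}
\label{appA}

We prove Lemma~\ref{lem}. Fix $n'>0$, and assume for now that $g,g'>0$. Define $n$ by
\begin{equation}
a\sqrt n=b\sqrt{n'}+\sqrt{Ng}+\sqrt{Nlg'}+\sqrt{(a^2+b^2)\xi}.
\label{ndef}
\end{equation}
With $\theta=\sqrt{\xi/(a^2+b^2)}$, set
\begin{equation}
u=\frac{\theta a}{\sqrt n},\qquad u'=\frac{\theta b}{\sqrt{n'}},\qquad z=\frac\theta{\sqrt{Ng}},\qquad z'=\frac\theta{\sqrt{Nlg'}}.
\end{equation}
Dividing Eq.~(\ref{ndef}) by $\theta$ gives
\begin{equation}
a^2\,\frac{1-u}u=b^2\,\frac{1+u'}{u'}+\frac1z+\frac1{z'}.
\end{equation}
In particular, $u<1$. Applying the Cauchy--Schwarz inequality to Eq.~(\ref{hyp}) with these three weights yields
\begin{equation}
\frac u{1-u}\Pi\le\frac{u'}{1+u'}\Pi'+z(G_i+G_j)+z'G'.
\end{equation}
The scores commute and lie between 0 and 1. By convexity of the exponential, together with $e^u\le1/(1-u)$ and $e^{-u'}\le1/(1+u')$,
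\begin{equation}
e^{u\Pi-u'\Pi'}\le\Big(1+\frac u{1-u}\Pi\Big)\Big(1-\frac{u'}{1+u'}\Pi'\Big)\le1+z(G_i+G_j)+z'G'\le K_iK_j+z'G'_{ij},
\label{pairbound}
\end{equation}
where $K=1+zG\ge1$.

Let $C$ denote Charlie's announcements and $\rho_C$ the corresponding subnormalized state of all ancillas. Eve does not act on the ancillas, so $\sum_C\rho_C=\rho^{\otimes N}$. Tensor products preserve inequalities between positive operators. We take the product of Eq.~(\ref{pairbound}) over the pairs selected by $C$, insert $K$ on each unpaired round, and expand. Every resulting term occurs, once, in the sum of positive operators
\begin{equation}
\Omega=\sum_{\mathcal M}\ \bigotimes_{(i,j)\in\mathcal M}z'G'_{ij}\ \otimes\bigotimes_{r\text{ not covered by }\mathcal M}K_r.
\end{equation}
Here $\mathcal M$ runs over all sets of disjoint pairs with $0<j-i\le l$. The operator $\Omega$ does not depend on $C$, and there are at most $Nl$ candidate pairs. Hence
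\begin{equation}
\mathbb E\,e^{uM(\Pi)-u'M(\Pi')}\le\mathrm{tr}(\rho^{\otimes N}\Omega)\le(1+zg)^N(1+z'g')^{Nl}\le e^{zNg+z'Nlg'}.
\end{equation}
Markov's inequality and Eq.~(\ref{ndef}) now give
\begin{equation}
\Pr[M(\Pi)>n,\ M(\Pi')\le n']\le e^{-un+u'n'+zNg+z'Nlg'}=e^{-\xi}.
\end{equation}
The argument also works with upper bounds on $g$ and $g'$. The cases in which $n'$, $g$ or $g'$ vanishes therefore follow by taking limits from above. A union bound over the at most $N+1$ values of $M(\Pi')$ proves Eq.~(\ref{conc}).

\section{Decoy-State Parameter Deviation}
\label{appB}

\subsection{Virtual measurement}

For an $(X,X)$ pair, an error is the outcome $-\sigma$ of $W=U\otimes U^\dagger\otimes U^\dagger\otimes U$. This operator shifts $\vec k=(k_1,k_2,k_3,k_4)$ by $\vec d=(1,-1,-1,1)$ modulo $D$. Each orbit of the shift has length $D$. Since $D$ is even, each orbit supports exactly one error eigenvector,
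\begin{equation}
\frac1{\sqrt D}\sum_{r=0}^{D-1}(-\sigma)^r\ket{\vec k+r\vec d}.
\end{equation}
In the virtual experiment, we measure the orbit and $W$ on the $(X,X)$ pairs. On all other pairs we measure the intensities and pseudo photon numbers, except that $\ket{i,j;1,1}$ and $\ket{j,i;1,1}$ are replaced by $\ket{\chi_\pm}$ for labels $(\nu,\nu)$ and $(\mu,\mu)$.

The real protocol refines the measurement of $W$ by reading phases instead of orbits. This does not change the joint distribution of $M_{AB}$, $T$, $n_1$ and $n_e$.

\subsection{Decoy and vacuum pairs}

To a score $\Pi=\sum_t\pi_t\ket t\bra t$ and a weight $w$, we associate a normalized count $m=M(\Pi)/(Nw)$ and optical vectors $v_t=\sqrt{\pi_t/w}\,\langle t|\Psi\rangle$, indexed by the outcomes with $\pi_t>0$. Use primes for a second score. Suppose that, for each $\sigma$, there is an isometric matrix $V$ such that
\begin{equation}
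\sum_t\Big\|v_t-\sum_{t'}V_{tt'}v'_{t'}\Big\|^2\le\zeta^2.
\label{close}
\end{equation}
Then $S_\sigma=(\Pi/w)^{1/2}-V(\Pi'/w')^{1/2}$ satisfies $\|S_\sigma\ket\Psi\|\le\zeta$. By the triangle inequality, Eq.~(\ref{hyp}) holds in both directions, with coefficients $w^{-1/2}$ and $w'^{-1/2}$, $G=0$ and $G'=\sum_\sigma S_\sigma^\dagger S_\sigma$. Here $g'\le2\zeta^2$. All weights below are at least $\min\{s_0,t_\nu\}^4/D$. Thus each of the inequalities $m\le[m']_+$ and $m\ge[m']_-$ fails with probability at most $\varepsilon^2/10$.

\emph{The $(\nu,\nu)$ pairs.} With weight $w_\nu^2$, the optical vectors are $\frac12\ket{\lambda_k^\nu}_{a,x}\ket{\lambda_{k'}^\nu}_{b,y}$, with vacuum in the other modes. Those of the $(0,\nu)$ pairs are $2^{-1/2}\ket{\lambda^\nu_{k'}}_{b,y}$.

Compare the event $k=0$ with the label $(0,\nu)$, using the isometry that splits each vector equally between the two values of $x$. The left side of Eq.~(\ref{close}) is $e^\nu(\|\lambda_0^\nu\|^2-1)$. The event $k'=0$ is symmetric. Compare $k=k'=0$ with the label $(0,0)$ by splitting the vacuum equally among the four values of $(x,y)$. The left side is then $\|\lambda_0^\nu\|^4-1$. Both expressions are at most $2e^{2\nu}\nu^D/D!\le\zeta^2$.

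Let $P_\gamma$ project on $k=k'=1$ in a $(\gamma,\gamma)$ pair. Let $P'_\gamma$ project on $k,k'\ge1$ with $k+k'\ge3$. Inclusion--exclusion and these three comparisons give
\begin{equation}
\frac{M(P_\nu)+M(P'_\nu)}{Nw_\nu^2}\ge m_{\nu\nu}-[m_{0\nu}]_+-[m_{\nu0}]_++[m_{00}]_-.
\label{Zbound}
\end{equation}

\emph{The $(X,X)$ pairs.} With weight $w_X^2/D$, the error outcome in the orbit of $\vec k$ has the optical vector
\begin{equation}
v_{\vec k}=\sum_{r=0}^{D-1}(-\sigma)^r\bigotimes_{h=1}^4\ket{\lambda^\nu_{k_h+rd_h}}.
\end{equation}
Up to signs, these vectors partition the Fock components of $e^{2\nu}\ket{\sqrt\nu}^{\otimes4}$. The components in which Alice or Bob has at least $D$ photons have total squared norm at most
\begin{equation}
2e^{2\nu}\sum_{n\ge D}\frac{(2\nu)^n}{n!}\le\zeta^2.
\end{equation}
Deleting some of these components gives four comparisons of the form (\ref{close}).
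\begin{enumerate}
\item An orbit with $k_1+k_2\equiv0$ has a unique representative $(0,0,k_3,k_4)$. Its vector becomes $\ket{0,0,\lambda^\nu_{k_3},\lambda^\nu_{k_4}}$. These are the vectors of the label $(0,X)$.
\item The orbits with $k_3+k_4\equiv0$ similarly give the label $(X,0)$.
\item Among the orbits satisfying both conditions, one vector becomes $\ket{0000}$ and the others become zero. This gives the label $(0,0)$.
\item The three distinct orbits of $(1,0,0,1)$, $(1,0,1,0)$ and $(0,1,0,1)$ give
\[
\ket{\lambda_1^\nu,0,0,\lambda_1^\nu}-\sigma\ket{0,\lambda_1^\nu,\lambda_1^\nu,0},\qquad\ket{\lambda_1^\nu,0,\lambda_1^\nu,0},\qquad\ket{0,\lambda_1^\nu,0,\lambda_1^\nu}.
\]
These are the vectors of $E_\nu$ with weight $w_\nu^2/8$.
\end{enumerate}
The fourth class is disjoint from the first two, whose intersection is the third. Therefore
\begin{equation}
\frac{8M(E_\nu)}{Nw_\nu^2}\le\Big[m_T-[m_{0X}]_--[m_{X0}]_-+[m_{00}]_+\Big]_+.
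\label{Xbound}
\end{equation}

\subsection{Decoy and signal pairs}

On one ancilla, define $O=\ket{\mathrm{vac}}\bra{\mathrm{vac}}$ and
\begin{equation}
A=\sum_{k=1}^{D-1}\ket{\mu,k}\bra{\mu,k},\qquad B=\sqrt{\frac{t_\mu}{t_\nu}}\sum_{k=1}^{D-1}\Big(\frac\mu\nu\Big)^{k/2}\ket{\mu,k}\bra{\nu,k},\qquad F=A-B.
\end{equation}
The $k$-photon terms cancel in $F\ket\psi$, which leaves
\begin{equation}
\|F\ket\psi\|^2=t_\mu\sum_{k=1}^{D-1}\sum_{m\ge1}\frac{\mu^{k+mD}}{(k+mD)!}\big[1-(\nu/\mu)^{mD/2}\big]^2\le s_\mu\tau.
\end{equation}
For each user, set $\mathcal A=A_iO_j+O_iA_j$, and define $\mathcal B$ and $\mathcal F$ in the same way. Then
\begin{equation}
\mathcal A^a\mathcal A^b-\mathcal B^a\mathcal B^b=(\mathcal F^a\mathcal A^b+\mathcal A^a\mathcal F^b)-\mathcal F^a\mathcal F^b.
\end{equation}
The operator $\mathcal A$ is a projector. The two terms of $\mathcal F$ have orthogonal ranges, so $\|\mathcal Fv\|^2\le\|F_iv\|^2+\|F_jv\|^2$. It follows that
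\begin{equation}
\|(\mathcal A^a\mathcal A^b-\mathcal B^a\mathcal B^b)v\|\le\|(G_i+G_j)^{1/2}v\|+\|G'^{1/2}v\|,
\label{transfer}
\end{equation}
where
\begin{equation}
G=2(F_a^\dagger F_a+F_b^\dagger F_b),\qquad G'=(\mathcal F^a\mathcal F^b)^\dagger\mathcal F^a\mathcal F^b.
\end{equation}
Their expectations satisfy $g\le4s_\mu\tau$ and $g'\le(2s_0s_\mu\tau)^2$.

Put $c=t_\mu\mu/(t_\nu\nu)$, so that $c^2w_\nu^2=\kappa$. The projector $\mathcal A^a\mathcal A^b$ acts as the identity on the supports of $P_\mu$, $P'_\mu$ and $E_\mu$. For $\tilde v=\mathcal B^a\mathcal B^bv$, we have
\begin{equation}
\|P_\mu\tilde v\|=c\|P_\nu v\|,\qquad\|P'_\mu\tilde v\|\ge c\sqrt{\mu/\nu}\,\|P'_\nu v\|,\qquad\|E_\mu^{1/2}\tilde v\|=c\|E_\nu^{1/2}v\|.
\end{equation}
Equation~(\ref{transfer}) and three applications of Lemma~\ref{lem} now give
\begin{align}
c\sqrt{M(P_\nu)}&\le\sqrt{n_1}+\sqrt N\,\Gamma_N,\\
c\sqrt{\mu/\nu}\sqrt{M(P'_\nu)}&\le\sqrt{M_{\mu\mu}}+\sqrt N\,\Gamma_N,\\
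\sqrt{n_e}&\le c\sqrt{M(E_\nu)}+\sqrt N\,\Gamma_N.
\end{align}
The second line and Eq.~(\ref{Zbound}) imply $c^2M(P_\nu)\ge NY$. Equation~(\ref{Xbound}) implies $c^2M(E_\nu)\le NY_e$. The first and third lines then give $n_1\ge n_1^L$ and $n_e\le n_e^U$. We used the lemma ten times, so the total failure probability is at most $\varepsilon^2$.

\subsection{Secrecy}

The last step is the standard variable-length argument \cite{tupkary}, which rests on two results.

First, suppose that Bob can predict the $X$ outcomes of $n$ qubits with at most $m$ errors, except with probability $\epsilon^2$. The uncertainty relation then bounds the $\epsilon$-smooth min-entropy of their $Z$ outcomes, given Eve, from below by $\Phi(n,m)$ \cite{tr,tl}. Second, two-universal hashing of a string with $\epsilon$-smooth min-entropy $h$ to $n_{\rm key}$ bits has secrecy error at most $2\epsilon+\frac122^{(n_{\rm key}-h)/2}$. This also holds for the subnormalized state in which verification succeeds \cite{tl}.

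Let $\mathcal S$ be the set of key pairs with $k=k'=1$ and $x\ne y$, and put $n_==n_1-|\mathcal S|$. Measuring $\mathcal S$ and $n_=$ commutes with reading the raw bits, so we may give both to Eve. On $\mathcal S$, the positions $x$ and $y$ are qubits, and $\ket{\chi_\sigma}$ corresponds to the outcome $X\otimes X=-\sigma$.

Condition on the value $\omega$ of $\mathcal S$, $n_=$ and the announcements made before key distillation. Let $\epsilon_\omega^2$ be the conditional probability that the estimates (\ref{est}) fail. If $\epsilon_\omega<1$, then $n_1\ge n_1^L$. Moreover, Bob can predict Alice's $X$ outcomes on $\mathcal S$ with at most $n_e^U-n_=/2$ errors, except with probability $\epsilon_\omega^2$.

The function $\Phi$ is convex and homogeneous, hence subadditive. It is nondecreasing in its first argument, and $\Phi(n_=,n_=/2)=0$. Thus Alice's raw key has $\epsilon_\omega$-smooth min-entropy at least
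\begin{equation}
\Phi(|\mathcal S|,n_e^U-n_=/2)\ge\Phi(n_1,n_e^U)\ge\Phi(n_1^L,n_e^U).
\end{equation}
The syndrome and verification hash reduce this by at most $\lambda_{\rm EC}+\log_2(2/\varepsilon_c)$. The conditional secrecy error is therefore at most $2\epsilon_\omega+\varepsilon/2$, which is also trivially true if $\epsilon_\omega=1$ or $n_{\rm key}=0$. Since $\mathbb E\epsilon_\omega\le(\mathbb E\epsilon_\omega^2)^{1/2}\le\varepsilon$, the protocol is $3\varepsilon$-secret. Correctness follows from the verification hash. This proves Theorem~\ref{thm1}.

\section{Asymptotic Key Rate}
\label{appC}

Let $Q_L,Q_R$ be the honest measurement operators for one round, including the channel. Let $p$ be the probability of a successful click. The pairing rate is \cite{zeng}
\begin{equation}
r_p=\frac{pu}{1+u},\qquad u=1-(1-p)^l.
\end{equation}
Put $Q_+=Q_L\otimes Q_L+Q_R\otimes Q_R$ and $Q_-=Q_L\otimes Q_R+Q_R\otimes Q_L$. For an optical vector $v$, possibly depending on $\sigma$, define
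\begin{equation}
\mathcal Q(v)=\frac{r_p}{p^2}\sum_\sigma\bra vQ_\sigma\ket v.
\end{equation}
Given the click positions, the clicked rounds are independent and identically distributed. By the law of large numbers, each normalized count of Appendix~\ref{appB} tends to $\sum_t\mathcal Q(v_t)$. The single-photon quantities are
\begin{equation}
\begin{aligned}
q&=\frac{w_\mu^2\mu^2}4\big[\mathcal Q(\ket{1001})+\mathcal Q(\ket{0110})+\mathcal Q(\ket{1010})+\mathcal Q(\ket{0101})\big],\\
qe_{1,1}&=\frac{w_\mu^2\mu^2}8\big[\mathcal Q(\ket{1001}-\sigma\ket{0110})+\mathcal Q(\ket{1010})+\mathcal Q(\ket{0101})\big].
\end{aligned}
\label{qdef}
\end{equation}

Fix the channel, $D$, $l$ and $\mu$. After $N\to\infty$, we have $\delta=O(\zeta)=O(\nu^{D/2})$, uniformly in small $s_\nu$. Since $\sqrt{\mathcal Q}$ is a bounded seminorm, Eq.~(\ref{close}) gives $|\sqrt m-\sqrt{m'}|=O(\zeta)$. Each vacuum bracket $[m']_\pm$ in Eqs.~(\ref{Y}) and (\ref{Ye}) thus differs from the count it bounds by $O(\zeta\sqrt{m'}+\zeta^2)$. This is $O(\nu^3)$ for $D\ge6$. Without dark counts, both rounds must contain a photon, so $m'=O(\nu^2)$ and the same estimate holds for $D=4$.

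After the vacuum subtraction, every remaining Fock component contains a photon from each user. The outcomes with a two-photon component contribute the bracketed terms of Eq.~(\ref{qdef}) at order $\nu^2$. All other contributions, and the shift due to the outer bracket in Eq.~(\ref{Ye}), are $O(\nu^3)$. Multiplying by $\kappa$, and noting that the last term of Eq.~(\ref{Y}) is $O(\nu)$, we obtain
\begin{equation}
Y=q+O(\nu),\qquad Y_e=qe_{1,1}+O(\nu).
\end{equation}
In the stated limit, $\Gamma_N\to\sqrt{2\tau}+\tau\sqrt l/2$. Equations~(\ref{key}) and (\ref{est}) then prove Theorem~\ref{thm2}.

For the standard channel without dark counts, $w_\mu=e^{-\mu}/2$ gives
\begin{equation}
q=\frac{\eta^2\mu^2e^{-2\mu}}8\,\frac{r_p}{p^2},\qquad\eta\mu e^{-2\eta\mu}\le p\le\eta\mu.
\end{equation}
The bounds on $p$ hold because a successful click requires an arriving photon and is guaranteed by exactly one. The ratio $r_p/p^2=(u/p)/(1+u)$ decreases with $p$. Evaluating it at $p=\eta\mu$ and using $u\ge1-e^{-l\eta\mu}$ proves Eq.~(\ref{qlow}). Likewise, $r_p\le p/2$ gives $q\le e^{2\eta}\eta\mu e^{-2\mu}/16$. This bound is largest at $\mu=\frac12$, which justifies the reference $R_\infty$.

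Finally, $l=\lceil3/(\eta\mu)\rceil$ satisfies $3\le l\eta\mu\le4$, so $q\ge\eta\mu e^{-2\mu}/17$. With $\tau\le\eta\mu\Lambda$ and $\Lambda\le1$,
\begin{equation}
\Delta\le e^\mu\big(\sqrt{34\Lambda}+\sqrt{17}\,\Lambda\big)\le28\sqrt\Lambda.
\end{equation}

\section{Matching Attack}
\label{appD}

We prove Theorem~\ref{thm3}. Let $\alpha,\beta$ be the amplitudes sent by Alice and Bob in one round. Eve will replace the loss by a filter that, whenever it transmits light, distinguishes Alice's vacuum from her signal. For a vector-valued polynomial $f(\alpha)=\sum_mf_m\alpha^m$, write $\mathcal N(f)=\sum_mm!\,\|f_m\|^2$. Let $e_0,e_1,e_2$ be orthonormal vectors.

\subsection{Two polynomials}

We construct $f^A$ and $f^B$ such that
\begin{equation}
\|f^{A}(\alpha)\|^2=\|f^{B}(\alpha)\|^2=e^{(1-\eta)|\alpha|^2}
\label{interp}
\end{equation}
at each of the $2D+1$ amplitudes of the source.

For Bob, let $1+h_1z+h_2z^2$ interpolate $e^z$ at $0$, $\nu'=(1-\eta)\nu$ and $\mu'=(1-\eta)\mu$. In terms of divided differences,
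\[
h_2=\exp[0,\nu',\mu'],\qquad h_1=1+\nu'\big(\exp[0,0,\nu']-h_2\big).
\]
Divided differences of the exponential are positive and increase with the nodes, and $\exp[0,1,1]=1$. Hence $h_1,h_2\in[0,1]$. The polynomial
\begin{equation}
f^B(\beta)=e_0+\sqrt{h_1(1-\eta)}\,\beta e_1+\sqrt{h_2}\,(1-\eta)\beta^2e_2
\end{equation}
satisfies Eq.~(\ref{interp}), and $\mathcal N(f^B)\le4$.

For Alice, put $z=\alpha/\sqrt\mu$, $r=\nu/\mu$, $y=r^{D/2}$ and $c=e^{\mu'}\in[1,e]$. At the three intensities, $z^D$ equals $0$, $y$ and $1$, whichever discrete phase was chosen. For $\theta\in[0,1]$, consider
\begin{equation}
f^A=(1-z^D)e_0+\sqrt{\theta c}\,z\,e_1+\sqrt{(1-\theta)c}\,z^De_2.
\label{fam1}
\end{equation}
Equation~(\ref{interp}) holds at intensities $0$ and $\mu$. At intensity $\nu$ it reads
\begin{equation}
(1-y)^2+\theta cr+(1-\theta)cy^2=c^r.
\end{equation}
At $\theta=0$, the left side is at most $(1-y)+y\,cr\le c^r$, because $r\le e^{r-1}\le c^{r-1}$. If $r\le\frac12$, then $2y\le r$, so at $\theta=1$ it is at least $1-r+cr\ge c^r$. Continuity gives a solution.

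If there is no solution, then $r>\frac12$ and $(1-y)^2+cr<c^r$. In this case we use
\begin{equation}
f^A=(1-z^D)e_0+z\big[\sqrt c+\theta(1-z^D)\big]e_1.
\label{fam2}
\end{equation}
It has the required norm at intensities $0$ and $\mu$. At intensity $\nu$, its squared norm is below $c^r$ for $\theta=0$. For $\theta=1$ it is at least $cr+2r(1-y)\ge cr+1-r\ge c^r$. Again there is a solution.

For the polynomials (\ref{fam1}) and (\ref{fam2}), respectively,
\begin{align}
\mathcal N(f^A)&=1+\frac{\theta c}\mu+[1+(1-\theta)c]\frac{D!}{\mu^D},\\
\mathcal N(f^A)&=1+\frac{(\sqrt c+\theta)^2}\mu+\frac{D!}{\mu^D}+\theta^2\frac{(D+1)!}{\mu^{D+1}}.
\end{align}
In either case, $\deg f^A\le d$ and $\mathcal N(f^A)\le4\,d!/\mu^d$. Moreover, $f^A(0)=e_0$, while $f^A(\alpha)$ is orthogonal to $e_0$ for every signal amplitude.

\subsection{The filter}

For each of the two polynomials, define
\begin{equation}
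J_n=\sqrt{\frac{\eta^n}{n!}}\sum_m\sqrt{(n+m)!}\,f_m\bra{n+m},\qquad\text{so that}\qquad J_n\ket\alpha=e^{-|\alpha|^2/2}\frac{(\sqrt\eta\alpha)^n}{\sqrt{n!}}f(\alpha).
\end{equation}
Let $J=\sum_{(n,n')\ne(0,0)}\ket{n,n'}\otimes J_n^A\otimes J_{n'}^B$. Using $\sum_n\eta^n(n+m)!/n!=m!\,(1-\eta)^{-m-1}$, we find
\begin{equation}
\|J\|^2\le\mathrm{tr}\,J^\dagger J\le\mathcal N(f^A)\mathcal N(f^B)\big[(1-\eta)^{-d-4}-1\big].
\end{equation}
Condition~(\ref{attack}) implies $(d+4)\eta\le1/17$, so the last bracket is at most $\frac{17}{16}(d+4)\eta$. Hence $\|J\|^2\le17(d+4)\,d!\,\eta/\mu^d\le1$, and $J$ is a valid Kraus operator.

By Eq.~(\ref{interp}),
\begin{equation}
J\ket\alpha\ket\beta=\big(1-\ket{00}\bra{00}\big)\ket{\sqrt\eta\alpha,\sqrt\eta\beta}\otimes\frac{f^A(\alpha)}{\|f^A(\alpha)\|}\otimes\frac{f^B(\beta)}{\|f^B(\beta)\|}.
\end{equation}
Eve applies this filter in every round. On success, she sends the optical modes into the honest interferometer and tests whether her first register is $e_0$. On failure, which has probability $e^{-\eta(|\alpha|^2+|\beta|^2)}$, she sends vacuum.

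The interferometer receives the honest state, except that the coherence between the vacuum and the other components is removed. Passive optics followed by threshold detectors is insensitive to this coherence, even with dark counts. The joint distribution of all settings and announcements is therefore exactly the honest one.

\subsection{Upper bound on the key}

Let $Z_A,Z_B$ be the raw keys. Let $\mathcal E$ consist of Eve's classical record, the click reports, the labels and the disclosed test settings. The key obtainable by public discussion, with vanishing security error, is at most $I(Z_A{:}Z_B|\mathcal E)+o(N)$ \cite{maurer}. The attack acts separately on each round, so distinct key pairs are independent given $\mathcal E$.

If the filter succeeds in either round of a key pair, Eve learns whether Alice sent $0$ or $\mu$ there, and hence learns her bit. If it fails in both rounds, the likelihood of Eve's record is the same for all four values of the two bits, which are then independent. Thus $I(Z_A{:}Z_B|\mathcal E)=0$ and $R=0$. For $d=D$, condition (\ref{attack}) reads $\Lambda\ge17(D+4)/(D+1)$, which follows from $\Lambda\ge28$.

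For arbitrary $\mu$, Eve can instead apply the honest loss and record only whether any photon arrives. This also preserves the statistics. A key pair with no arriving photon again has independent bits. Every other key pair contributes at most one bit to $I(Z_A{:}Z_B|\mathcal E)$, and their expected number is at most $2\eta\mu N$. Hence $R\le2\eta\mu$, which completes the proof.

\end{document}
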